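\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Flat bundles and twisted diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Baykur: infinitely many homotopy types
of $4$-manifolds occur among flat genus $g$ bundles over a genus $h$ surface
carrying a section which no flat connection makes parallel. Our bundles have
cyclic holonomy, and the section is locally the graph of a diffeomorphism, so
that its normal bundle is the tangent bundle of the base. No relation in a
mapping class group is used. One construction covers all $g,h\geq 2$,
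including the two pairs left out of the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

Milnor proved in 1958 that the tangent bundle of a closed oriented surface of
genus at least two has no flat linear connection \cite{M}. Whether a bundle of
closed surfaces over a closed surface can fail to be flat is a much harder
question; see the survey \cite{MT}. Bestvina, Church, and Souto \cite{BCS}
observed that Milnor's result settles its version for bundles with a section:
the diagonal of $\Sigma_g\times\Sigma_g$ has normal bundle $T\Sigma_g$, and so
for $g\geq 2$ it is not parallel for any flat connection. The same goes for the
graph of a covering $\Sigma_h\to\Sigma_g$. Baykur \cite[Theorem~1]{B} then
proved the following theorem, under the additional assumption that $h\geq 4$
when $g=2$.

\begin{thm}\label{mainthm}
Let $g,h\geq 2$. There are closed $4$-manifolds $X_1,X_2,\dots$, no two of them
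homotopy equivalent, and genus $g$ surface bundles $f_m\colon X_m\to\Sigma_h$
with sections $\sigma_m$, such that each $f_m$ has a flat connection, but has
none for which $\sigma_m$ is parallel.
\end{thm}

The proof in \cite{B}, which is the only one we know of, builds on work of
Baykur, Korkmaz, and Monden \cite{BKM}. It derives a generalized lantern
relation, uses it to write powers of a boundary Dehn twist as short products of
commutators, and translates these into bundles with sections of large
self-intersection. The factorizations are modified, in one way for $g\geq 3$
and in another for $g=2$, and are then lifted to the diffeomorphism group to
establish flatness.

We replace these steps by a single quotient construction. There is usually no
covering $\Sigma_h\to\Sigma_g$, but once $\Sigma_h$ is cut open along a curve,
it can be wrapped around $\Sigma_g$ by a local diffeomorphism. The two ends
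then differ by a rotation of $\Sigma_g$. If we reglue the product bundle by any
diffeomorphism which agrees with this rotation near the image of the first end,
the graph closes up to a section. The bundle is flat by definition, and the
section has the same normal bundle as a diagonal.

The obstruction is thus the one used in \cite{BCS} and \cite{B}. From \cite{B}
we also take the idea of inserting the $m$-th power of a Dehn twist and
detecting it by torsion in the first homology. The closest construction we know
is Bowden's \cite[Section~3]{Bow}, for which he refers to Mitsumatsu and Vogt
\cite[Example~8.13]{MV}. There too $\Sigma_g$ and $\Sigma_h$ are regarded as
cyclic covers of a genus two surface, and a common finite cover yields a
multisection of the trivial bundle.

As in \cite{BCS,B}, the examples imply the version of Morita's non-lifting
theorem \cite{Morita} for surfaces with marked points. We obtain
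\cite[Corollary~2]{B}, again with no exceptional genera:

\begin{cor}\label{cornonlift}
Let $g,h\geq 2$, and let $\Sigma$ be a closed genus $g$ surface with $r\geq 1$
marked points. There are infinitely many homomorphisms
$\pi_1(\Sigma_h)\to\Map(\Sigma)$ whose images are pairwise non-conjugate and do
not lift to $\Diff^+(\Sigma)$.
\end{cor}

Section~\ref{sections} recalls Milnor's inequality together with its short
classical proof. The construction is in Section~\ref{flat}.

\section{Parallel sections and Euler numbers}\label{sections}

Manifolds and bundles are smooth and oriented, connections are smooth, and
homology has integer coefficients. We write $\Sigma_g$ for the closed surface
of genus $g$. For a surface $\Sigma$ with marked points, $\Diff^+(\Sigma)$
consists of the orientation preserving diffeomorphisms fixing each of them, and
$\Map(\Sigma)=\pi_0\Diff^+(\Sigma)$.

Let $f\colon X\to\Sigma_h$ be a bundle of closed surfaces, with $h\geq 1$. A
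\emph{flat connection} is a two-dimensional foliation of $X$ transverse to the
fibers, and a section $\sigma$ is \emph{parallel} if its image is a leaf. The
normal bundle $\nu_\sigma$ of $\sigma$ is the plane bundle over $\Sigma_h$
formed by the tangent planes to the fibers along $\sigma$. Its Euler number
$e(\nu_\sigma)$ is the self-intersection number of the section.

Suppose that $\sigma$ is parallel for a flat connection. Transport along the
leaves gives diffeomorphisms between fibers which preserve $\sigma$ and depend
only on the homotopy class of the path in the base. Their derivatives along
$\sigma$ make $\nu_\sigma$ a flat vector bundle, with holonomy
$\pi_1(\Sigma_h)\to GL^+(2,\R)$. We bound its Euler number by the argument of
Milnor and Wood \cite{M,W}.

The holonomy acts on the circle $\R/2\pi\Z$ of rays in $\R^2$. Lift the actions
of standard generators of $\pi_1(\Sigma_h)$ to increasing homeomorphisms
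$\alpha_1,\beta_1,\dots,\alpha_h,\beta_h$ of $\R$. The word
$w=[\alpha_1,\beta_1]\cdots[\alpha_h,\beta_h]$ covers the identity, so it is a
translation by $2\pi n$ for an integer $n$. By the description of the Euler
class as an obstruction, $n=\pm e(\nu_\sigma)$: the lifts prescribe a field of
rays over the $1$-skeleton, which winds $\pm n$ times around the boundary of
the $2$-cell.

Let $\alpha$ be any of the $2h$ lifts. Linear maps take opposite rays to
opposite rays, so $\alpha(\theta+\pi)=\alpha(\theta)+\pi$. Thus the
displacement $\alpha(\theta)-\theta$ has period $\pi$. Any two of its values
differ by less than $\pi$, because $\theta'-\theta\in[0,\pi)$ implies
$\alpha(\theta')-\alpha(\theta)\in[0,\pi)$. Now follow a point of $\R$ through
the letters of $w$. The letter $\alpha$ adds one value of this displacement and
the letter $\alpha^{-1}$ subtracts another. Summing over the $2h$ lifts gives
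$2\pi|n|<2h\pi$. This proves:

\begin{prop}[Milnor's inequality]\label{milnor}
If a section $\sigma$ of a surface bundle over $\Sigma_h$, $h\geq 1$, is
parallel for some flat connection, then $|e(\nu_\sigma)|\leq h-1$.
\end{prop}

\section{Cyclic holonomy and twisted diagonals}\label{flat}

The base and the fiber will be quotients of the same surface. Start with the
cylinder $\R\times S^1$ and a point $*\in S^1$. For each $i\in\Z$, replace a
small disk in $(i+\frac14,i+\frac34)\times(S^1\setminus\{*\})$ by a
\emph{handle} $T_i$, that is, a torus with one boundary component. Do this in
the same way for all $i$, so that the unit translation extends to a
diffeomorphism $\tau$ of the resulting surface $L$, with $\tau(T_i)=T_{i+1}$.
For $n\geq 1$ the quotient $L/\langle\tau^n\rangle$ is a torus with $n$ handles
added, and has genus $n+1$.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Put $k=h-1$ and
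\[
B=L/\langle\tau^{k}\rangle\cong\Sigma_h,\qquad
F=L/\langle\tau^{g-1}\rangle\cong\Sigma_g .
\]
Let $p\colon L\to F$ be the covering map, and let $\rho$ be the rotation of $F$
induced by $\tau^k$, so that $\rho\circ p=p\circ\tau^k$. Choose two simple
closed curves $a_0,b_0$ in the interior of $p(T_0)$ meeting transversely in one
point, and a Dehn twist $t\colon F\to F$ along $a_0$ supported in the interior
of $p(T_0)$. For $m\geq 1$ set $\phi_m=\rho\circ t^m$ and
\[
X_m=(L\times F)\,\big/\,(x,y)\sim(\tau^k(x),\phi_m(y)).
\]
The first projection induces a bundle $f_m\colon X_m\to B$ with fiber $F$. The
foliation by the surfaces $L\times\{y\}$ descends to a flat connection on it.

\smallskip
\noindent\emph{The section.}
Let $U\subset L$ be the open subsurface between the circles
$\{-\frac14\}\times S^1$ and $\{k+\frac14\}\times S^1$. Then $B$ is obtained
from $U$ by gluing the annulus $A=(-\frac14,\frac14)\times S^1$ to $\tau^k(A)$
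via $\tau^k$. Since $p(A)$ misses the handles, $t$ is the identity on it, and
so
\begin{equation}\label{match}
\phi_m(p(x))=p(\tau^k(x))\qquad\text{for all }x\in A .
\end{equation}
Hence the graph of $p|_U$ closes up to a smooth section
\[
\sigma_m\colon B\to X_m,\qquad [x]\mapsto[x,p(x)]\quad(x\in U).
\]
Differentiating \eqref{match} shows that the isomorphisms
$dp_x\colon T_xL\to T_{p(x)}F$, for $x\in U$, likewise fit together to give an
isomorphism $TB\cong\nu_{\sigma_m}$. Therefore
$|e(\nu_{\sigma_m})|=2h-2>h-1$, and by Proposition~\ref{milnor} no flat
connection makes $\sigma_m$ parallel.

\smallskip
\noindent\emph{The homotopy types.}
The section splits the homotopy exact sequence of $f_m$, so
$\pi_1(X_m)\cong\pi_1(F)\rtimes\pi_1(B)$. Here $\pi_1(B)$ acts on $H_1(F)$
through a surjection onto the cyclic group generated by $(\phi_m)_*$.
Abelianizing, we get
\[
H_1(X_m)\cong\Z^{2h}\oplus C_m,\qquad
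C_m=H_1(F)\big/((\phi_m)_*-1)H_1(F).
\]
Orient $a_0,b_0$ so that $t_*b_0=b_0+a_0$, and let $a_i,b_i$ be their
translates in $p(T_i)$, for $i\in\Z/(g-1)$. Together with the curves
$p(\{0\}\times S^1)$ and $p(\R\times\{*\})$, whose classes are fixed by
$\phi_m$, they form a basis of $H_1(F)$. The relations defining $C_m$ are
\[
a_i=a_{i+k}\ \ (\text{all }i),\qquad b_i=b_{i+k}\ \ (i\neq 0),\qquad
b_0=b_k+m\,a_k .
\]
The permutation $i\mapsto i+k$ of $\Z/(g-1)$ has $d=\gcd(g-1,h-1)$ cycles. The
first set of relations identifies the $a_i$ along each cycle. The second does
the same for the $b_i$, since a cycle stays connected when one edge is removed.
The last relation then reads $m\,a_0=0$. Thus
\begin{equation}\label{homology}
C_m\cong\Z^{2d+1}\oplus\Z/m .
\end{equation}
The torsion subgroup of $H_1(X_m)$ has order $m$, so no two of the $X_m$ are
homotopy equivalent.
\end{proof}

\begin{rk}
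For $g=h$ the rotation $\rho$ is the identity, and taking $m=0$ in the
construction gives the diagonal of $\Sigma_g\times\Sigma_g$ considered in
\cite{BCS}. For $h<g$ some twisting is needed to violate Milnor's inequality,
as all sections of the trivial bundle then have self-intersection zero
\cite[Section~4]{H}. Note also that $b_1(X_m)=2h+2d+1$ is odd, as it is for the
examples of \cite{B}. In particular no $X_m$ is K\"ahler.
\end{rk}

To allow several marked points we need more sections. We obtain them as in
\cite[Section~4]{BCS}, by mapping to a circle in the fiber and rotating that
circle. We also use the following standard consequence of \cite{EE,ES} (see
\cite[Section~3]{BCS}): for $g\geq 2$, a genus $g$ bundle with a section is
determined up to isomorphism by the conjugacy class of its monodromy
homomorphism to the mapping class group of the once-marked fiber.

\begin{proof}[Proof of Corollary~\ref{cornonlift}]
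Extend the first coordinate of the cylinder over the handles to a smooth
function $\ell\colon L\to\R$ with $\ell\circ\tau=\ell+1$. For $0<s<1$ define
$q_s\colon L\to F$ by $q_s(x)=p(\ell(x)+s,*)$. Its image misses the handles, so
$\phi_m\circ q_s=q_s\circ\tau^k$, and its graph descends to a section of $f_m$.
The map $F\to\R/\Z$ induced by $\ell$ takes $p(x)$ to $\ell(x)$ and $q_s(x)$ to
$\ell(x)+s$. These sections are therefore disjoint from one another and from
$\sigma_m$. Marking $\sigma_m$ and $r-1$ of them gives a monodromy homomorphism
$\mu_m\colon\pi_1(B)\to\Map(\Sigma)$.

If the image of $\mu_m$ lifted to $\Diff^+(\Sigma)$, then so would $\mu_m$. The
flat bundle defined by this lift has a parallel section through the first
marked point, and this pair has the same monodromy as $(f_m,\sigma_m)$. The two
pairs would then be isomorphic, contradicting Theorem~\ref{mainthm}. Finally,
$C_m$ is the group of coinvariants of the image of $\mu_m$ acting on $H_1(F)$.
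Conjugate subgroups have isomorphic coinvariants, so by \eqref{homology} the
images are pairwise non-conjugate.
\end{proof}

\end{document}
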